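\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\ww}{\mathsf{w}}

\begin{document}

\title[A Gibbard--Satterthwaite theorem for rank aggregation]{A Gibbard--Satterthwaite theorem for \\ group strategyproof rank aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to the Gibbard--Satterthwaite theorem, a strategyproof method that can elect any of three or more candidates is a dictatorship. In 1992, Bossert and Storcken began the search for a counterpart of this theorem for methods that output a \textit{ranking}, where each voter wants the output to be close to their own ranking in Kemeny distance. The impossibility theorems obtained so far assume anonymity or an invariance condition, and they leave open what strategyproof methods look like without such an assumption. Here we show that every surjective, group strategyproof method is a dictatorship up to bounded error: there is a voter such that in every election, every candidate finishes within $C$ places of where that voter put them. The constant $C$ depends on neither the number of voters nor the number $m$ of candidates. Thus, this voter is overruled on only $O(m)$ pairs of candidates, and this order of magnitude is optimal. Under individual strategyproofness and unanimity, we obtain the same conclusion for two voters and, more generally, for one side of every division of the electorate into two blocs. Our reductions resemble a strategy of Holliday, Norman, Pacuit, and Zahedian for transferring impossibility theorems from special classes of methods to arbitrary methods.
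\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Intro}

The two best known impossibility theorems in social choice concern different kinds of output. Arrow \cite{Arrow1963} studied methods that produce a ranking of the candidates. Gibbard \cite{Gibbard1973} and Satterthwaite \cite{Satterthwaite1975} studied methods that produce a single winner, and they showed that if at least three candidates can win, then only a dictatorship removes every incentive to vote insincerely. It is natural to ask whether incentives are equally constraining when the output is a ranking.

To pose the question, one must say how voters compare rankings. Bossert and Storcken \cite{Bossert1992} proposed using the distance of Kemeny \cite{Kemeny1959}: the fewer pairs of candidates on which a ranking disagrees with a voter, the more the voter likes it. For example, a voter whose ranking is $abc$ prefers the output $bac$, which gets one pair wrong, to $cab$, which gets two pairs wrong. Bossert and Storcken proved an impossibility theorem for surjective methods that no coalition can manipulate, given at least four candidates. However, they also assumed an invariance condition on elections in which two camps submit opposite rankings.

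Later work has found both possibilities and impossibilities. Bossert and Sprumont \cite{Bossert2014} exhibit a range of methods satisfying a weaker notion of strategyproofness, and Athanasoglou \cite{Athanasoglou2016} obtains positive results for the Kemeny notion with three candidates. The strongest negative result of which we are aware is due to Eberl and Lederer \cite{Eberl2026}. Using SAT solving, they prove that no anonymous and unanimous method is individually strategyproof if there are at least five candidates and an even number of voters, or four candidates and a number of voters divisible by four. Their theorem leaves out odd electorates. Moreover, ruling out anonymity does not tell us how unequal the voters must be. Could one voter control the top half of the ranking and another the bottom half? Could two voters each get their way on a fixed positive fraction of the pairs that they dispute?

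We will prove that such arrangements are impossible. Under surjectivity and group strategyproofness alone, and for any number of voters, there is a voter whose ranking determines the position of every candidate up to an absolute constant. Some error has to be allowed, since there are non-dictatorial methods satisfying both axioms. Under individual strategyproofness and unanimity, we prove the same for two voters. For more voters, we prove that however the electorate is divided in two, one side can determine the ranking up to an absolute constant. We do not know whether individual strategyproofness and unanimity always concentrate this power in a single voter. Our constants are also large, so for small numbers of candidates our results add nothing to those of \cite{Eberl2026}.

The closest precedents for the form of our conclusion come from facility location. Schummer and Vohra \cite{Schummer2002} derive dictatorship on a continuous cycle, and Dokow, Feldman, Meir, and Nehama \cite{Dokow2012} derive near-dictatorship on long discrete cycles. The plan of our proof resembles that of Holliday, Norman, Pacuit, and Zahedian \cite{HNPZ}, who study the unrelated axiom of expansion consistency. They compose an arbitrary voting method with a representation of simple objects by profiles, chosen to commute with restriction and transposition of candidates. The resulting \textit{projection} inherits the axioms and belongs to a special class of methods, for which an impossibility theorem is easier to prove.

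Section \ref{Theorems} states our theorems, and Section \ref{Strategy} reduces them to a result about two voters and two transfer lemmas. Section \ref{Representation} introduces the representation that we use. We treat two voters in Section \ref{TwoVoters} and prove the transfer lemmas in Section \ref{Projection}. Section \ref{Conclusion} lists the questions that remain.

\section{The impossibility theorems}\label{Theorems}

\subsection{Preferences over rankings}

Fix a set $X$ of $m$ \textit{candidates}. A \textit{ranking} is a strict linear order of $X$, and $\LL(X)$ is the set of rankings. We write a ranking as a word, from position $1$ at the top to position $m$ at the bottom.

For rankings $x$ and $y$, let $D(x,y)$ be the set of unordered pairs of candidates on which they disagree. Their \textit{Kemeny distance} is $d(x,y)=|D(x,y)|$. This is also the least number of swaps of adjacent candidates needed to turn $x$ into $y$. The \textit{interval} between $x$ and $y$ is
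\[[x,y]=\{z\mid D(x,z)\subseteq D(x,y)\}=\{z\mid d(x,z)+d(z,y)=d(x,y)\}.\]
For a nonempty set $O$ of rankings, let $d(x,O)=\min_{z\in O}d(x,z)$.

\begin{definition}
Given a positive integer $C$, a ranking $z$ \textit{$C$-follows} a ranking $x$ if whenever $a$ is at least $C$ places above $b$ in $z$, also $a$ is above $b$ in $x$.
\end{definition}

If $z$ $C$-follows $x$, then each candidate belongs to fewer than $C$ pairs in $D(x,z)$ with candidates below it in $z$, and likewise with candidates above it. Hence its positions in $x$ and $z$ differ by less than $C$, and
\begin{equation}\label{Linear}
d(x,z)<Cm.
\end{equation}
If $m\leq C$, then every ranking $C$-follows every other. If $m>C$, then no ranking $C$-follows both $x$ and the reverse of $x$.

\subsection{From choosing a winner to choosing a ranking}

Fix a set $V$ of $n\geq 2$ \textit{voters}. A \textit{profile} $\PP$ assigns a ranking $\PP_i$ to each $i\in V$, and a \textit{method} is a function $F:\LL(X)^V\to\LL(X)$. We consider the following axioms.\\

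\noindent\textbf{surjectivity}: every ranking is $F(\PP)$ for some $\PP$.\\

\noindent\textbf{unanimity}: if every $\PP_i$ ranks $a$ above $b$, then so does $F(\PP)$.\\

\noindent\textbf{anonymity}: permuting the voters' rankings does not change $F(\PP)$.\\

\noindent\textbf{strategyproofness}: if $\PP$ and $\PP'$ differ only in the ranking of voter $i$, then $d(\PP_i,F(\PP))\leq d(\PP_i,F(\PP'))$.\\

\noindent\textbf{group strategyproofness}: if $\PP$ and $\PP'$ agree outside a nonempty $S\subseteq V$, then $d(\PP_i,F(\PP))\leq d(\PP_i,F(\PP'))$ for some $i\in S$.\\

\noindent The last axiom is the weaker of the two usual notions of group strategyproofness, as it forbids only those deviations from which all members strictly gain. It implies strategyproofness, while unanimity implies surjectivity.

One might expect these axioms to force the output to equal the ranking of a fixed voter. They do not.

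\begin{example}\label{Windows}
Let $m\geq 3$. For $1\leq t\leq\lfloor m/3\rfloor$, call the pair of positions $3t-2$ and $3t-1$ a \textit{window}. Let $F(\PP)$ be obtained from $\PP_1$ by ordering the two candidates in each window as $\PP_2$ does. Then $F(\PP)\in[\PP_1,\PP_2]$, so $F$ satisfies unanimity.

Voter 2 clearly cannot gain by lying. For voter 1, suppose that voter 2 reverses $k$ windows of $\PP_1$. Any output $z$ that voter 1 can bring about differs from $\PP_1$ in each of these windows. A swap of adjacent candidates touches at most one window, so $d(\PP_1,z)\geq k$. Thus, voter 1 cannot gain either. Since $F(\PP)\in[\PP_1,\PP_2]$, no ranking is strictly better for both of them. The remaining voters have no influence, so $F$ is group strategyproof.

Yet if all other voters submit the reverse of $\PP_1$, then every voter is at distance at least $\lfloor m/3\rfloor$ from the output.
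\end{example}

We therefore use approximate notions of decisiveness and dictatorship.

\begin{definition}
A coalition $S\subseteq V$ is \textit{$C$-decisive} for $F$ if $F(\PP)$ $C$-follows $x$ whenever $\PP_i=x$ for all $i\in S$. Voter $i$ is a \textit{$C$-dictator} if $\{i\}$ is $C$-decisive.
\end{definition}

Our main result holds for all $m$ and $n$.

\begin{theorem}\label{Main}
Every method satisfying surjectivity and group strategyproofness has a $C$-dictator, where $C=3\cdot 10^6$.
\end{theorem}

By (\ref{Linear}), this voter is always overruled on fewer than $Cm$ of the $\binom{m}{2}$ pairs. Example \ref{Windows} shows that a bound linear in $m$ is the best possible.

\begin{corollary}
If $m>3\cdot 10^6$, then for no $n\geq 2$ is there a method satisfying anonymity, surjectivity, and group strategyproofness.
\end{corollary}

\begin{proof}
By Theorem \ref{Main} and anonymity, every voter would be a $C$-dictator. Now let two voters submit opposite rankings.
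\end{proof}

Our second result concerns manipulation by individuals.

\begin{theorem}\label{Individual}
Let $F$ satisfy unanimity and strategyproofness, and let $C=10^5$.
\begin{enumerate}
\item\label{IndividualA} For every $S\subseteq V$, either $S$ or $V\setminus S$ is $C$-decisive.
\item\label{IndividualB} Either $F$ has a $C$-dictator, or $V$ can be partitioned into three nonempty sets such that the union of any two is $C$-decisive.
\end{enumerate}
\end{theorem}

\begin{remark}$\,$
\begin{enumerate}
\item Constant methods show that surjectivity and unanimity cannot be omitted from the respective theorems. The Borda count with a fixed tiebreaking order shows the same for the strategyproofness axioms.
\item Suppose the method in Theorem \ref{Individual} is anonymous and $m>10^5$. Two disjoint coalitions cannot both be $C$-decisive, so $n$ is odd and the $C$-decisive coalitions are exactly the majorities. That $n$ must be odd was already proved by computer in \cite{Eberl2026}, for all $m\geq 5$.
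\end{enumerate}
\end{remark}

\section{Proof strategy}\label{Strategy}

Like \cite{HNPZ}, we first obtain results for special classes of methods and then transfer them to arbitrary methods.\\

\textbf{Step 1: special classes}. A method satisfies \textit{Independence of Irrelevant Alternatives} (IIA) if whether it ranks $a$ above $b$ depends only on which voters do so. For this class we have Arrow's theorem in its standard version for linear orders.

\begin{theorem}[Arrow \cite{Arrow1963}]\label{Arrow}
If $G$ is a method on three candidates satisfying unanimity and IIA, then there is a voter $i$ such that $G(\QQ)=\QQ_i$ for all profiles $\QQ$.
\end{theorem}

The second class consists of methods for two voters. Most of our work goes into the following result.

\begin{proposition}\label{Two}
Every two-voter method satisfying unanimity and strategyproofness has a $10^5$-dictator.
\end{proposition}

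\textbf{Step 2: transfer}. We project an arbitrary method into each of the two classes by evaluating it on specially constructed profiles. The following lemmas say what the projections preserve.

\begin{lemma}\label{TransferOne}
Let $F$ satisfy either unanimity and strategyproofness, or surjectivity and group strategyproofness. Let $C\geq 1$. Then $V$ is $C$-decisive. Moreover, for each $\varnothing\neq S\subsetneq V$, there is a two-voter method $F_S$ satisfying unanimity and strategyproofness such that if $F_S$ has a $C$-dictator, then $S$ or $V\setminus S$ is $C$-decisive for $F$.
\end{lemma}

\begin{lemma}\label{TransferTwo}
Let $F$ be group strategyproof, $C\geq 2$, and $m\geq 30C$. Suppose that for every $S\subseteq V$, either $S$ or $V\setminus S$ is $C$-decisive. Then there is a method on three candidates that ranks one candidate above another exactly when the voters who do so form a $C$-decisive coalition for $F$. This method satisfies unanimity and IIA.
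\end{lemma}

Our theorems follow from these statements.

\begin{proof}[Proof of Theorem \ref{Main}]
We may assume $m>3\cdot 10^6$. By Proposition \ref{Two} and Lemma \ref{TransferOne}, the hypothesis of Lemma \ref{TransferTwo} holds with $C=10^5$. The resulting method on three candidates has a dictator $i$ by Theorem \ref{Arrow}. Considering a profile in which only $i$ ranks $a$ above $b$, we see that $\{i\}$ is $10^5$-decisive for $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Individual}]
Part \ref{IndividualA} follows from Proposition \ref{Two} and Lemma \ref{TransferOne}. For part \ref{IndividualB}, we may assume $m>C$, so $\varnothing$ is not $C$-decisive. Take a minimal $C$-decisive $S$. If it is not a singleton, split it into nonempty sets $S_1$ and $S_2$, and let $S_3=V\setminus S$. By minimality and part \ref{IndividualA}, both $S_2\cup S_3$ and $S_1\cup S_3$ are $C$-decisive. Minimality then also gives $S_3\neq\varnothing$.
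\end{proof}

Several ingredients are familiar. Passing from strategyproofness to Arrow's theorem goes back to Gibbard \cite{Gibbard1973}, and merging voters into blocs is a standard device. Our representation replaces candidates by sets of clones in the sense of Tideman \cite{Tideman1987}. Thus, it enlarges the set of candidates, whereas the representation in \cite{HNPZ} builds a large electorate. A feature that ours shares with \cite{HNPZ} is that one pairwise comparison can be reversed by flipping a block, in a way that no other comparison detects. The new difficulty is that our second projection does not satisfy IIA by construction. To show that it does, we must find out who prevails when two voters disagree about a flip.

\section{Block representation of rankings}\label{Representation}

\subsection{Flips and shuffles}

Capital letters in a word stand for segments of consecutive candidates.

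\begin{definition}
Let $x=EUWE'$, where $U$ has length $r\geq 1$ and ends at position $p$, and $W$ has length $s\geq 1$. The \textit{$r\times s$ flip of $x$ at $p$} is $x^*=EWUE'$.
\end{definition}

The interval $[x,x^*]$ consists of the \textit{shuffles} of $U$ and $W$, i.e., the rankings obtained by interleaving the two segments while keeping the order within each. We encode a shuffle $z$ as a word in the letters $\uu$ and $\ww$. Then $d(x,z)$ is the number of pairs in which a $\ww$ precedes a $\uu$. In particular, $d(x,x^*)=rs$.

The \textit{core} of $z$ is the segment that remains after deleting all initial $\uu$'s and all final $\ww$'s from this word. Its members are exactly the candidates occurring in $D(x,z)$. Hence if $z'\in[x,z]$, then every candidate in the core of $z'$ is in the core of $z$.

We will use two simple estimates.

\begin{lemma}\label{Estimates}$\,$
\begin{enumerate}
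\item\label{EstimatesA} If $y$ and $y'$ coincide outside a range of $\ell$ consecutive positions and become equal when $t$ candidates are deleted, then $d(y,y')\leq t(\ell-1)$.
\item\label{EstimatesB} If $\{a,b\}\in D(z,z')$ and there are $t$ candidates between $a$ and $b$ in $z$, then $d(z,z')\geq t+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part \ref{EstimatesA}, each pair in $D(y,y')$ lies within the range and contains a deleted candidate. For part \ref{EstimatesB}, if $c$ is between $a$ and $b$ in $z$, then by transitivity $\{a,c\}$ or $\{b,c\}$ belongs to $D(z,z')$.
\end{proof}

\subsection{Restriction and transposition}

Assume $m\geq 3$, and let $k=\lfloor m/3\rfloor$. Fix three labels $a,b,c$ and disjoint sets $X_a,X_b,X_c\subseteq X$ of size $k$, called \textit{blocks}. Fix an order within each block and an order of the remaining candidates.

\begin{definition}
For a ranking $L$ of $\{a,b,c\}$, its \textit{block representation} $\BB(L)\in\LL(X)$ lists the three blocks in the order $L$, followed by the remaining candidates. For a profile $\QQ$ on $\{a,b,c\}$, let $\BB(\QQ)_i=\BB(\QQ_i)$.
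\end{definition}

The representation commutes with restriction: restricting $\BB(L)$ to two blocks lists those blocks in the order given by the restriction of $L$. It also commutes with transposition: transposing two labels in $L$ transposes their blocks in $\BB(L)$. If the labels are adjacent, this is a $k\times k$ flip.

For distinct labels $e,e'$ and $z\in\LL(X)$, let $\nu_{ee'}(z)$ be the number of pairs in $X_e\times X_{e'}$ whose first member is above the second in $z$. Thus, $\nu_{ee'}(z)+\nu_{e'e}(z)=k^2$. The next lemma says that voters who agree about $a$ versus $b$ can all profit from correcting that comparison, whatever they think of $c$.

\begin{lemma}\label{Common}
For every $z\in\LL(X)$ there is a $y\in\LL(X)$ such that for every $L$ ranking $a$ above $b$,
\[d(\BB(L),y)\leq d(\BB(L),z)-\nu_{ba}(z).\]
The same holds for any permutation of the labels.
\end{lemma}

\begin{proof}
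Let $p=\nu_{ba}(z)$, $q=\nu_{cb}(z)$, and $s=\nu_{ca}(z)$. Counting disagreements separately for each two blocks gives
\begin{align*}
d(\BB(abc),z)&\geq p+q+s,\\
d(\BB(acb),z)&\geq p+(k^2-q)+s,\\
d(\BB(cab),z)&\geq p+(k^2-q)+(k^2-s).
\end{align*}
The flips from $\BB(abc)$ to $\BB(acb)$ and from $\BB(acb)$ to $\BB(cab)$ reverse disjoint sets of $k^2$ pairs. So there is a shortest path of adjacent swaps from $\BB(abc)$ to $\BB(cab)$ with length $2k^2$ and midpoint $\BB(acb)$. Let $y$ be the ranking reached after $q+s$ steps. Its distances from the three rankings displayed above are $q+s$, $|k^2-q-s|$, and $2k^2-q-s$, respectively. As $|k^2-q-s|\leq (k^2-q)+s$, the claim follows.
\end{proof}

\section{Two-voter methods}\label{TwoVoters}

In this section, we prove Proposition \ref{Two}. Fix a two-voter method $f$ satisfying unanimity and strategyproofness. For two voters, unanimity says precisely that $f(x,y)\in[x,y]$. We may assume $m>10^5$. Throughout, $i$ and $j$ denote the two voters in either order, and
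\[K=810,\qquad N=20K=16200.\]

We will show that one voter gets almost nothing from disputes over small flips, then that this voter cannot move any single candidate far, and finally that the other voter is a $10^5$-dictator.

\subsection{Options and gains}

We use option sets, as in Barber\`a and Peleg \cite{Barbera1990}. Write $f_i(y\mid x)$ for the output when $i$ submits $y$ and $j$ submits $x$, so $f_i(y\mid x)=f_j(x\mid y)$.

\begin{definition}
The set of \textit{options} of $i$ against $x$ is $O_i(x)=\{f_i(y\mid x)\mid y\in\LL(X)\}$. The \textit{gain} of $i$ from $x$ toward $y$ is $g_i(x,y)=d(x,f_i(y\mid x))$.
\end{definition}

Thus, the gain measures how far $i$ pulls the output away from the ranking of $j$. The last two parts of the next lemma say that option sets have only small gaps, a phenomenon observed on discrete lines in \cite{Dokow2012}.

\begin{lemma}\label{Gains}$\,$
\begin{enumerate}
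\item\label{G1} $g_i(x,y)=d(x,O_j(y))=d(x,y)-d(y,O_i(x))$. Consequently, we have $g_i(x,y)+g_j(y,x)=d(x,y)$.
\item\label{G2} $|g_i(x,y)-g_i(x',y')|\leq d(x,x')+2d(y,y')$.
\item\label{G3} If $z\in O_i(x)$, then $g_i(x,y)\geq d(x,y)-d(y,z)$. In particular, if also $z\in[x,y]$, then $g_i(x,y)\geq d(x,z)$.
\item\label{G4} If $y'\in[x,y]$, then $g_i(x,y')\leq g_i(x,y)$.
\item\label{G5} If $z\in O_i(x)$ and $x'\in[x,z]$, then $z\in O_i(x')$.
\item\label{G6} If $z\in O_i(x)$, $z'\in[x,z]$, and $d(z,z')=1$, then some $z''\in O_i(x)\cap[x,z']$ has $d(x,z'')\geq d(x,z)-2$.
\item\label{G7} If $t$ is an integer with $0\leq t\leq g_i(x,y)$, then some $z\in O_i(x)\cap[x,y]$ has $d(x,z)\in\{t,t+1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By strategyproofness, $f_i(y\mid x)$ is a closest point to $y$ in $O_i(x)$ and a closest point to $x$ in $O_j(y)$. It lies in $[x,y]$, so part \ref{G1} follows. For part \ref{G2}, use the first expression in part \ref{G1} to vary $x$ and the second to vary $y$. The second expression also gives part \ref{G3}. Part \ref{G4} is part \ref{G3} with $z=f_i(y'\mid x)$.

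For part \ref{G5}, we have $d(z,O_i(x'))=g_j(z,x')\leq g_j(z,x)=d(z,O_i(x))=0$. For part \ref{G6}, take $z''=f_i(z'\mid x)$, which is within distance $1$ of $z'$. For part \ref{G7}, take $z\in O_i(x)\cap[x,y]$ minimizing $d(x,z)$ subject to $d(x,z)\geq t$. If $d(x,z)\geq t+2$, then part \ref{G6} contradicts minimality.
\end{proof}

\subsection{Who prevails in a flip}

A voter with a sufficiently large gain has an option whose core has a convenient shape.

\begin{lemma}\label{Thick}
Let $x^*$ be an $r\times s$ flip of $x$. If $g_i(x,x^*)>2(r+s)$, then there is a $z\in O_i(x)\cap[x,x^*]$ whose core begins with $\ww\ww$ and ends with $\uu\uu$.
\end{lemma}

\begin{proof}
Call $z\in O_i(x)\cap[x,x^*]$ \textit{heavy} if $d(x,z)$ exceeds twice the length of its core. By assumption, $f_i(x^*\mid x)$ is heavy. Choose a heavy $z$ with $d(x,z)$ minimal. Its core is nonempty, so it begins with $\ww$ and ends with $\uu$.

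Suppose that the core begins or ends with $\ww\uu$. Swapping these two candidates yields a $z'\in[x,z]$ with a shorter core. The option $z''$ given by Lemma \ref{Gains}.\ref{G6} then also has a shorter core than $z$, and $d(x,z)-2\leq d(x,z'')<d(x,z)$. So $z''$ is heavy, contradicting the choice of $z$.
\end{proof}

For $N\leq p\leq m-N$, let $h_j(x,p)=g_j(x,y)$, where $y$ is the $N\times N$ flip of $x$ at $p$. The following is the main step. The idea is that a large gain on a large flip survives any rearrangement of a few candidates near $p$. So $j$ can aim the large flip in such a way that its first steps undo what $i$ has achieved.

\begin{lemma}\label{Corner}
Let $r,s\leq k\leq N$, and let $x^*$ be the $r\times s$ flip of $x$ at $p$, where $N\leq p\leq m-N$. If $h_j(x,p)>9kN$, then $g_i(x,x^*)\leq 2(r+s)$.
\end{lemma}

\begin{proof}
Suppose not, and take $z$ as in Lemma \ref{Thick}. Its core $Z$ is a shuffle of a segment $U_1$ of $x$ ending at position $p$ and a segment $W_1$ beginning at position $p+1$, each of length at most $k$. Extend them to segments $U_0U_1$ and $W_1W_0$ of length $N$, and consider
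\begin{align*}
x&=E\,U_0\,U_1\,W_1\,W_0\,E', & y&=E\,W_1\,W_0\,U_0\,U_1\,E',\\
z&=E\,U_0\,Z\,W_0\,E', & y'&=E\,U_1\,W_0\,U_0\,W_1\,E'.
\end{align*}
We have $d(x,z)\leq k^2\leq kN$, and $d(y,y')\leq 4kN$ by Lemma \ref{Estimates}.\ref{EstimatesA}. Hence by Lemma \ref{Gains}.\ref{G2},
\[g_j(z,y')\geq g_j(x,y)-9kN=h_j(x,p)-9kN>0.\]
By Lemma \ref{Gains}.\ref{G7}, there is a $z'\in O_j(z)\cap[z,y']$ with $d(z,z')\in\{1,2\}$.

Now $D(z,y')$ consists of $D(z,x)$ together with the pairs from $U_0\times U_1$, $W_1\times W_0$, and $U_0\times W_0$. Since $Z$ begins with two members of $W_1$ and ends with two members of $U_1$, each of these additional pairs is separated in $z$ by at least two candidates. By Lemma \ref{Estimates}.\ref{EstimatesB}, none of them belongs to $D(z,z')$. Thus, $z'\in[z,x]$, so $g_j(z,x)>0$ by Lemma \ref{Gains}.\ref{G3}. But $g_j(z,x)=d(z,O_i(x))=0$, a contradiction.
\end{proof}

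\begin{lemma}\label{Dominant}
There is a voter $j$ such that $h_j(x,p)>9KN$ for every ranking $x$ and every $p$ with $N\leq p\leq m-N$.
\end{lemma}

\begin{proof}
Say that $j$ \textit{prevails} at $(x,p)$ if $h_j(x,p)>9KN$.

First, the two voters cannot both prevail at $(x,p)$. Suppose they do, and let $\hat{x}$ be the $9\times 9$ flip of $x$ at $p$. The $N\times N$ flips of $x$ and $\hat{x}$ at $p$ are within distance $36N$ by Lemma \ref{Estimates}.\ref{EstimatesA}. So $h_1(\hat{x},p)>9KN-81-72N>81N$. Applying Lemma \ref{Corner} with $k=9$ to $x$ and to $\hat{x}$, we obtain $g_1(x,\hat{x})\leq 36$ and $g_2(\hat{x},x)\leq 36$. Yet these gains sum to $81$.

Second, some voter prevails with room to spare. Let $y$ be the $N\times N$ flip of $x$ at $p$. Some voter $i$ does not prevail at $(y,p)$, so for the other voter $j$,
\[h_j(x,p)=N^2-h_i(y,p)\geq 11KN.\]

Finally, let $(x',p')$ arise from $(x,p)$ either by one swap of adjacent candidates or by changing $p$ by one within $[N,m-N]$. The two corresponding $N\times N$ flips coincide outside a range of at most $2N+1$ positions and become equal when at most three candidates are deleted. So they are within distance $6N$, and
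\[h_j(x',p')\geq 11KN-1-12N>9KN.\]
Hence the unique voter who prevails at $(x,p)$ also prevails at $(x',p')$. Such steps connect all pairs $(x,p)$, which completes the proof.
\end{proof}

For the rest of the section, $j$ is the voter given by Lemma \ref{Dominant}, and $i$ is the other voter. Call a position $q$ \textit{inner} if $N<q\leq m-N$, and call a flip \textit{inner} if both of its segments occupy only inner positions. If $x^*$ is an inner $r\times s$ flip of $x$ with $r,s\leq K$, then $x$ is an inner $s\times r$ flip of $x^*$. So Lemmas \ref{Corner} and \ref{Gains}.\ref{G1} give
\begin{equation}\label{Weak}
g_i(x,x^*)\leq 2(r+s)\qquad\text{and}\qquad g_j(x,x^*)\geq rs-2(r+s).
\end{equation}

\subsection{Moving a single candidate}

The bounds in (\ref{Weak}) say nothing when $r\leq 2$. We now deal with $r=2$ and then with $r=1$.

\begin{lemma}\label{Pair}
Suppose that $s\leq K$ and the $3\times s$ flip of $x$ at $p$ is inner. If $x^*$ is the $2\times s$ flip of $x$ at $p$, then $g_j(x,x^*)\geq (s-6)/3$.
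\end{lemma}

\begin{proof}
By (\ref{Weak}), there is a shuffle in $O_j(x)$ in which the candidates at positions $p-2,p-1,p$ have moved down by $t_1\leq t_2\leq t_3$ places, with $t_1+t_2+t_3\geq s-6$. Let $y\in[x,x^*]$ be the shuffle in which they have moved down by $0,t_2,t_3$ places. By parts \ref{G3} and \ref{G4} of Lemma \ref{Gains},
\[g_j(x,x^*)\geq g_j(x,y)\geq t_2+t_3-t_1\geq t_3\geq (s-6)/3.\qedhere\]
\end{proof}

\begin{lemma}\label{Single}
Suppose that $x_0$ is obtained from $x_{45}$ by moving one candidate by $45$ places from an inner position to an inner position. Then $x_0\notin O_i(x_{45})$.
\end{lemma}

\begin{proof}
Lemma \ref{Gains} and (\ref{Weak}), on which Lemma \ref{Pair} and this proof rest, are unchanged if all rankings are read from bottom to top. So we may assume that the candidate $c$ moves up. For $0\leq t\leq 45$, let $x_t$ be $x_0$ with $c$ moved down $t$ places. Write the $45$ candidates passed by $c$ as $B_1bB_2$, where $B_1$ and $B_2$ have length $22$. We use the following rankings:
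\begin{align*}
x_0&=E\,c\,B_1\,b\,B_2\,E', & y&=E\,b\,c\,B_1\,B_2\,E',\\
x_{23}&=E\,B_1\,b\,c\,B_2\,E', & x^*&=E\,B_1\,B_2\,b\,c\,E',\\
x_{45}&=E\,B_1\,b\,B_2\,c\,E'.
\end{align*}
Suppose that $x_0\in O_i(x_{45})$. Let $z=f_i(x_{23}\mid x^*)$, so $z\in O_i(x^*)\cap O_j(x_{23})$. By unanimity, $z$ is a shuffle of $bc$ and $B_2$. Say that $b$ is below $\beta$ members of $B_2$ in $z$, and $c$ is below $\alpha\geq\beta$ of them.

We first claim that $\alpha-\beta\leq 1$. By Lemma \ref{Gains}.\ref{G5}, $x_0\in O_i(x_{23+\alpha})$. Then by Lemma \ref{Gains}.\ref{G7}, $O_i(x_{23+\alpha})$ contains $x_{23}$ or $x_{22}$. As $d(x_{23+\alpha},z)=\beta$, parts \ref{G3} and \ref{G1} of Lemma \ref{Gains} give
\[\alpha-\beta\leq g_j(x_{23},x_{23+\alpha})=d(x_{23},O_i(x_{23+\alpha}))\leq 1.\]

Next we claim that $\alpha+\beta\leq 23$. We have $d(x_{45},y)=66$ and $d(y,x_0)=23$, so $g_i(x_{45},y)\geq 43$ by Lemma \ref{Gains}.\ref{G3}. As $d(x_{45},x^*)=22$, it follows that $g_i(x^*,y)\geq 21$. Hence some member of $O_i(x^*)\cap[x^*,y]$ is at distance $21$ or $22$ from $x^*$. In this ranking neither $b$ nor $c$ has passed a member of $B_1$, so it lies in $[x^*,x_{23}]$. Therefore $44-\alpha-\beta=g_i(x^*,x_{23})\geq 21$, as claimed.

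Together the claims give $\alpha\leq 12$. Let $z^\circ$ be $z$ with $b$ moved down to just above $c$, so $d(z,z^\circ)\leq 1$. Then $x^*$ is a $2\times(22-\alpha)$ flip of $z^\circ$, and the corresponding $3\times(22-\alpha)$ flip is inner. By Lemma \ref{Pair}, $g_j(z^\circ,x^*)\geq 4/3$. Hence $g_j(z,x^*)>0$ by Lemma \ref{Gains}.\ref{G2}, contradicting $z\in O_i(x^*)$.
\end{proof}

Let $M=2N+46$. We can now exclude long moves inside arbitrary options.

\begin{lemma}\label{Runs}
Let $z\in O_i(x)$. Suppose that in $z$, a candidate $c$ is immediately followed by $k$ candidates whom $x$ ranks above $c$, or is immediately preceded by $k$ candidates whom $x$ ranks below $c$. Then $k<M$. If all $k+1$ candidates occupy inner positions, then $k<45$.
\end{lemma}

\begin{proof}
We treat the first case, as the second is symmetric. For $0\leq t\leq k$, let $z_t$ be $z$ with $c$ moved down $t$ places. Then $z_t\in[x,z]$, so $z\in O_i(z_t)$ by Lemma \ref{Gains}.\ref{G5}. The last assertion now follows from Lemma \ref{Single}.

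If $k\geq M$, then Lemma \ref{Gains}.\ref{G7} gives $z_t\in O_i(z_k)$ for some $t\in\{N,N+1\}$. Hence $z_t\in O_i(z_{t+45})$. Since $t\geq N$ and $t+45\leq k-N$, the positions of $c$ in $z_t$ and $z_{t+45}$ are inner. This contradicts Lemma \ref{Single}.
\end{proof}

\subsection{Proof of the two-voter result}

\begin{proof}[Proof of Proposition \ref{Two}]
We show that $j$ is a $10^5$-dictator, i.e., that every $z\in O_i(x)$ $10^5$-follows $x$. Suppose instead that $z$ has $c$ at position $q$ and $c'$ at position $q'\geq q+10^5$, while $x$ ranks $c'$ above $c$. Mark a candidate with $\uu$ if $x$ ranks it above $c$, and with $\ww$ otherwise. Then $x$ ranks every $\uu$ above every $\ww$.

Positions $q$ through $q'$ of $z$ spell a word that begins with $\ww$ and ends with $\uu$. Each maximal run of $\uu$'s in this word is preceded by a $\ww$, and each maximal run of $\ww$'s is followed by a $\uu$. So by Lemma \ref{Runs}, all runs are shorter than $M$.

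Let $J$ be the range of $K$ positions beginning at $q+N+M+1$. Note that
\[2(N+M)+K+1=98103<10^5.\]
Hence any run that meets $J$ occupies only inner positions, as do its two neighbors. By Lemma \ref{Runs} again, it is shorter than $45$.

Cut $J$ into $18$ consecutive pieces of length $45$. Each piece contains both letters, and its more frequent letter occurs at least $23$ times. At least $2\binom{9}{2}=72$ pairs of pieces have the same more frequent letter. For each such pair, there are at least $23$ ways to choose a $\ww$ in the earlier piece and a $\uu$ in the later one. Thus, within $J$ there are at least $72\cdot 23=1656$ pairs in which a $\ww$ precedes a $\uu$.

Let $x'$ be obtained from $z$ by rearranging $J$ so that all its $\uu$'s precede all its $\ww$'s, keeping the order among candidates with the same mark. Then $x'\in[x,z]$, so $z\in O_i(x')$. Let $x^*$ be the inner flip of $x'$ that exchanges these two segments, whose lengths sum to $K$. Since $z\in[x',x^*]$, Lemma \ref{Gains}.\ref{G3} and (\ref{Weak}) give
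\[1656\leq d(x',z)\leq g_i(x',x^*)\leq 2K=1620,\]
a contradiction.
\end{proof}

\section{Projections and the axioms they preserve}\label{Projection}

It remains to prove the transfer lemmas from Section \ref{Strategy}.

\subsection{Projection to two voters}

\begin{definition}
Given a method $F$ and $\varnothing\neq S\subsetneq V$, the \textit{bloc projection} $F_S$ is the two-voter method such that $F_S(x,y)$ is the output of $F$ when all members of $S$ submit $x$ and all other voters submit $y$.
\end{definition}

\begin{proof}[Proof of Lemma \ref{TransferOne}]
Under either hypothesis, $F$ is strategyproof and outputs $x$ when all voters submit $x$. In particular, $V$ is $C$-decisive.

If the members of a bloc change their reports from $x$ to $x'$ one at a time, then no step brings the output closer to $x$. Hence $F_S$ is strategyproof.

If $F$ satisfies unanimity, then so does $F_S$. Suppose instead that $F$ is surjective and group strategyproof, but $z=F_S(x,y)\notin[x,y]$. Then $z\neq x,y$, and $d(x,z)+d(z,y)\geq d(x,y)+2$. Choose $z'\in[x,y]$ with
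\[d(x,z')=\min\{d(x,z)-1,\,d(x,y)\}.\]
Then $z'$ is strictly closer than $z$ to both $x$ and $y$. By surjectivity, $V$ can bring about $z'$, contradicting group strategyproofness. So $F_S$ satisfies unanimity in this case too.

Finally, suppose that the first voter is a $C$-dictator for $F_S$; the other case is symmetric. Let all members of $S$ submit $x$ in $\PP$, and let $z=F(\PP)$. Change the rankings of the remaining voters to $z$, one at a time. The output stays $z$, since otherwise a voter whose ranking is $z$ would gain by returning to their previous report. Thus, $z=F_S(x,z)$, which $C$-follows $x$.
\end{proof}

\subsection{Projection to three candidates}

Recall that $k=\lfloor m/3\rfloor$ is the size of each block.

\begin{definition}
Given a method $F$, its \textit{three-candidate projection} $F_\BB$ assigns to each profile $\QQ$ on $\{a,b,c\}$ the relation in which a label $e$ is above a distinct label $e'$ if
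\[\nu_{e'e}\big(F(\BB(\QQ))\big)<k^2/3.\]
\end{definition}

\begin{proof}[Proof of Lemma \ref{TransferTwo}]
Fix $\QQ$, and let $z=F(\BB(\QQ))$. The relation $F_\BB(\QQ)$ is clearly asymmetric. It also has no cycle. For any triple from $X_a\times X_b\times X_c$, transitivity of $z$ implies that at least one of its three pairs is counted by $\nu_{ba}(z)$, $\nu_{cb}(z)$, or $\nu_{ac}(z)$. Each pair belongs to $k$ of the $k^3$ triples, so these three numbers sum to at least $k^2$. This excludes one cycle, and the other is excluded in the same way.

Let $S$ be the set of voters who rank $a$ above $b$ in $\QQ$, and suppose that $S$ is $C$-decisive. As $m>C$, the set $S$ is nonempty. Take $y$ as in Lemma \ref{Common}, and let $z'$ be the output of $F$ when all members of $S$ change their reports in $\BB(\QQ)$ to $y$. By (\ref{Linear}), $d(y,z')<Cm$. So for all $i\in S$,
\[d(\BB(\QQ_i),z')<d(\BB(\QQ_i),z)-\nu_{ba}(z)+Cm.\]
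Group strategyproofness now implies $\nu_{ba}(z)<Cm$. Since $m\geq 30C\geq 60$,
\[Cm\leq \frac{m^2}{30}\leq\frac{(m-2)^2}{27}\leq\frac{k^2}{3}.\]
Hence $F_\BB(\QQ)$ ranks $a$ above $b$.

If $S$ is not $C$-decisive, then $V\setminus S$ is, and the same argument shows that $F_\BB(\QQ)$ ranks $b$ above $a$. This applies to every pair of labels. Thus, $F_\BB(\QQ)$ is a linear order, and it ranks one label above another exactly when a $C$-decisive coalition consists of the voters who do so. IIA is immediate. Unanimity holds because $\varnothing$ is not $C$-decisive, so $V$ is.
\end{proof}

With this, all statements used in Section \ref{Strategy} have been established.

\section{Conclusion}\label{Conclusion}

We have shown that a surjective method for aggregating rankings can resist manipulation by coalitions only if it follows one voter up to a bounded displacement of each candidate. The other voters can have some influence, as in Example \ref{Windows}, but only on the order of candidates who finish near one another.

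Two questions remain. The first is whether unanimity and individual strategyproofness suffice for this conclusion with any number of voters. By Theorem \ref{Individual}.\ref{IndividualB} and the merging of voters into blocs, it would be enough to rule out, for large $m$, a unanimous and strategyproof method for \textit{three} voters in which any two are $10^5$-decisive. Our proof of Lemma \ref{TransferTwo} does not do so, because it uses a joint deviation by voters with different rankings.

The second question concerns the constants, which we have not tried to optimize. In Example \ref{Windows}, no candidate moves more than one place, so the best constant in Theorem \ref{Main} may be very small. The arguments of Section \ref{TwoVoters} rest on constraints involving boundedly many candidates, and computer search of the kind used in \cite{Eberl2026,HNPZ} may be able to find much smaller configurations that serve the same purpose.

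\begin{thebibliography}{99}

\bibitem{Arrow1963}
Kenneth J. Arrow, \emph{Social choice and individual values}, 2nd ed., John Wiley \& Sons, New York, 1963.

\bibitem{Athanasoglou2016}
Stergios Athanasoglou, \emph{Strategyproof and efficient preference aggregation with {K}emeny-based criteria}, Games and Economic Behavior \textbf{95} (2016), 156--167.

\bibitem{Barbera1990}
Salvador Barber\`a and Bezalel Peleg, \emph{Strategy-proof voting schemes with continuous preferences}, Social Choice and Welfare \textbf{7} (1990), 31--38.

\bibitem{Bossert2014}
Walter Bossert and Yves Sprumont, \emph{Strategy-proof preference aggregation: {P}ossibilities and characterizations}, Games and Economic Behavior \textbf{85} (2014), 109--126.

\bibitem{Bossert1992}
Walter Bossert and Ton Storcken, \emph{Strategy-proofness of social welfare functions: {T}he use of the {K}emeny distance between preference orderings}, Social Choice and Welfare \textbf{9} (1992), 345--360.

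\bibitem{Dokow2012}
Elad Dokow, Michal Feldman, Reshef Meir, and Ilan Nehama, \emph{Mechanism design on discrete lines and cycles}, Proceedings of the 13th ACM Conference on Electronic Commerce, 2012, pp.~423--440.

\bibitem{Eberl2026}
Manuel Eberl and Patrick Lederer, \emph{The impossibility of strategyproof rank aggregation}, arXiv:2602.06582, 2026.

\bibitem{Gibbard1973}
Allan Gibbard, \emph{Manipulation of voting schemes: {A} general result}, Econometrica \textbf{41} (1973), 587--601.

\bibitem{HNPZ}
Wesley H. Holliday, Chase Norman, Eric Pacuit, and Saam Zahedian, \emph{Impossibility theorems involving weakenings of expansion consistency and resoluteness in voting}, Mathematical Analyses of Decisions, Voting, and Games (M.~A. Jones, D. McCune, and J. Wilson, eds.), Contemporary Mathematics, American Mathematical Society; arXiv preprint, 2022.

\bibitem{Kemeny1959}
John G. Kemeny, \emph{Mathematics without numbers}, Daedalus \textbf{88} (1959), 577--591.

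\bibitem{Satterthwaite1975}
Mark A. Satterthwaite, \emph{Strategy-proofness and {A}rrow's conditions: {E}xistence and correspondence theorems for voting procedures and social welfare functions}, Journal of Economic Theory \textbf{10} (1975), 187--217.

\bibitem{Schummer2002}
James Schummer and Rakesh V. Vohra, \emph{Strategy-proof location on a network}, Journal of Economic Theory \textbf{104} (2002), 405--428.

\bibitem{Tideman1987}
T. Nicolaus Tideman, \emph{Independence of clones as a criterion for voting rules}, Social Choice and Welfare \textbf{4} (1987), 185--206.

\end{thebibliography}

\end{document}
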